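\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}

\title{\bf Ergodic Patrol Schedules with the Optimal Gap Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence is $K$-quasi-regular if, for each symbol, the longest gap between consecutive occurrences is at most $K$ times the shortest. Kempe, Schulman and Tamuz asked whether every frequency vector is realized by an ergodic $2$-quasi-regular random sequence. We show that it is, even on a countably infinite alphabet. The constant $2$ is best possible. Frisch, Hann-Caruthers and Vahidi Ferdowsi obtained deterministic $2$-quasi-regular sequences with prescribed limiting frequencies on finite alphabets. We remove the finiteness assumption and make the frequencies uniform in time. On finite alphabets our sequences have bounded discrepancy, and they are periodic when the frequencies are rational. Consequently, the underlying security game always has an ergodic optimal strategy.
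\end{abstract}

\section{Introduction}

An inspector visits one site each day and must devote a prescribed share $p_i$ of her visits to site $i$. She would like to space the visits to each site evenly, since an unusually long absence invites an attack. Perfect spacing is rarely possible, because the sites compete for the same days. The question is how close she can come.

\citet{KST} measure evenness by the ratio of the longest to the shortest gap between visits to a site. They show that a ratio below $2$ cannot always be achieved, and that a ratio of $2$ is enough for optimal play in a natural security game. They also achieve this ratio by a lottery over schedules. The lottery has the prescribed shares only in expectation: the schedule actually drawn may favor some sites forever. They therefore ask whether the random schedule can be made \emph{ergodic}, and they pose the related question of whether one deterministic schedule can have the right limiting shares. Their own ergodic construction has ratio $3$.

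\citet{FHV} answered the deterministic question for finitely many sites. That statement does not by itself answer the ergodic question. A schedule can reach the right limiting shares by spending ever longer stretches in several regimes, each with the wrong shares. Seen from a random starting time, such a schedule is again a lottery over the regimes. Nor does the statement pass to infinitely many sites by compactness, since limits of schedules need not preserve frequencies.

This paper settles the ergodic question, for finitely or countably many sites. There are three main results.

First, on a finite alphabet, ratio $2$ is compatible with bounded discrepancy: in every time interval, the number of visits to each site is within a constant of its target. For rational shares the schedule can be periodic (Theorem~\ref{thm:finite}).

Second, on a countable alphabet, ratio $2$ is compatible with frequencies that converge uniformly over all starting times (Theorem~\ref{thm:countable}). This yields an ergodic random schedule (Corollary~\ref{cor:ergodic}). To our knowledge, the best general ratio previously available was $3$, both for ergodic schedules and for deterministic schedules on infinite alphabets.

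Third, the same ratio can be achieved by any number of inspectors working at once (Proposition~\ref{prop:several}).

The proof builds a finite stock of words that may be concatenated in any order, and selects each word so as to push the accumulated error back toward zero. Two features of the stock matter. It allows the error to be corrected in every direction in which it can arise, which is delicate when some $1/p_i$ is a power of two. It also allows any visit to a rare site to be handed to a frequent site without harm. The second feature makes room for infinitely many sites.

\subsection*{Related Literature}

The closest papers are \citet{KST} and \citet{FHV}. The ratio-$3$ schedule of the former codes the golden rotation of the circle, which was used in scheduling by \citet{IR}. Both papers also obtain ratios near $1$ when the frequencies are small, a regime we do not study. Theorem~\ref{thm:finite} contains the ratio-$2$ theorem of \citet{FHV}, and we claim no novelty for that consequence. Our proof does not use their result. From \citet{KST} we take the idea of rounding frequencies to neighboring powers of two and realizing the rounded vectors by periodic schedules. Lemma~\ref{lem:vertex} is a constrained version of that step.

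Other work controls different aspects of evenness. \citet{Tij73,Tij80} constructs sequences with very small discrepancy, but these need not have a small gap ratio. Pinwheel scheduling \citep{Holte,Kawamura} bounds gaps only from above; \citet{MMNS} study versions with several tasks per day. Merging two symbols of equal period is a standard device in that literature.

Finally, describing attainable frequencies through closed walks in a finite graph is standard in symbolic dynamics \citep{Ziemian}, and our rule for selecting words is the approachability rule of \citet{Blackwell}. The work here lies in constructing a graph with enough closed walks.

\section{The Model}

\subsection{Sequences, Gaps and Frequencies}

Let $\Sigma$ be a finite or countable alphabet, and let $p=(p_i)_{i\in\Sigma}$ be a probability vector with positive entries. Consider a sequence $s_0s_1s_2\cdots$ in which every symbol occurs infinitely often. A \emph{gap} of $i$ is the difference between the times of two consecutive occurrences of $i$. The sequence is \emph{$K$-quasi-regular} if, for each $i$, there is $b_i$ such that all gaps of $i$ lie in $[b_i,Kb_i]$.

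Let $N_i(J)$ count the occurrences of $i$ in a time interval $J$. The sequence has \emph{uniform frequencies} $p$ if, for each $i$,
\[
\lim_{n\to\infty}\ \sup_{|J|=n}\left|\frac{N_i(J)}{n}-p_i\right|=0 .
\]
Symbol $i$ has \emph{bounded discrepancy} if $\sup_J\bigl|N_i(J)-p_i|J|\bigr|<\infty$, which is a stronger property. For a nonempty finite word $w$, we write $|w|$ for its length and $f(w)$ for its vector of symbol frequencies.

No constant $K<2$ works for all $p$. For example, a symbol with frequency in $(1/2,1)$ has a gap equal to $1$ and a gap of at least $2$.

\subsection{Legal Gaps}

Let $T_i$ be the least power of two with $T_i\ge 1/p_i$. Call $i$ \emph{dyadic} if $p_i=1/T_i$. Otherwise $1/T_i<p_i<2/T_i$, and we call $i$ \emph{flexible}. A gap of $i$ is \emph{legal} if it lies in
\[
[T_i/2,\;T_i]\quad\text{for flexible } i,
\qquad\qquad
[3T_i/4,\;3T_i/2]\quad\text{for dyadic } i .
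\]
Both ranges have ratio $2$. The second range leaves room on both sides of the mean gap $T_i$. If $T_i$ were an endpoint, a stationary schedule with the right frequency could never move the symbol off its period.

\subsection{Residue Classes}

All moduli below are powers of two. A \emph{$Q$-class} is a residue class modulo $Q$; it has density $1/Q$. Any two classes are nested or disjoint. For $Q\ge2$, the \emph{sibling} of a $Q$-class $C$ is $C+Q/2$, and its \emph{parent} is $C\cup(C+Q/2)$.

We use the following form of Kraft's inequality, which we call \emph{greedy packing}. Let $U$ be a union of $Q$-classes, and let $Q\le Q_1\le\dots\le Q_n$. If $\sum_j1/Q_j$ is at most the density of $U$, then $U$ contains disjoint classes with moduli $Q_1,\dots,Q_n$. Indeed, at step $j$ the unused part of $U$ is a nonempty union of $Q_j$-classes.

\section{Analysis of Finite Alphabets}

\begin{thm}\label{thm:finite}
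For every probability vector $p$ on a finite alphabet, there is a sequence in which all gaps are legal and every symbol has bounded discrepancy. In particular, it is $2$-quasi-regular. If $p$ is rational, the sequence can be chosen periodic.
\end{thm}

\subsection{A Stock of Words}\label{sec:stock}

If every symbol is dyadic, greedy packing proves the theorem. Suppose, then, that some symbol is flexible.

Two dyadic symbols with the same $T$ can be merged into one dyadic symbol of frequency $2/T$. To undo the merger, assign the occurrences of the merged symbol to the two original symbols alternately. Each resulting gap is a sum of two numbers in $[3T/8,3T/4]$, so it is legal. Bounded discrepancy and periodicity are also preserved. We may thus assume that $p$ is \emph{reduced}: the alphabet is finite, some symbol is flexible, and the dyadic symbols have distinct values of $T_i$.

Define the \emph{size} of $i$ by $u_i=2/T_i$ if $i$ is flexible and $u_i=1/T_i$ if $i$ is dyadic. Then $u_i\le1$ and $\sum_iu_i>1$. List the symbols by decreasing size, with dyadic symbols first in ties. Each partial sum is a multiple of the next size, so some initial segment has total size exactly $1$. We call it the \emph{leading segment}. It contains a flexible symbol, since the dyadic sizes sum to less than $1$. Let $1/H$ be the smallest size of a flexible symbol in the leading segment.

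Define
\begin{align*}
P&=\Bigl\{x\in\mathbb R^\Sigma:\ \textstyle\sum_ix_i=1,\ \ x_i=p_i\ (i\text{ dyadic}),\ \ \frac1{T_i}\le x_i\le \frac2{T_i}\ (i\text{ flexible})\Bigr\},\\
V&=\Bigl\{v\in\mathbb R^\Sigma:\ \textstyle\sum_iv_i=0,\ \ v_i=0\ (i\text{ dyadic and }T_i\le2H)\Bigr\}.
\end{align*}
Let $P^\circ$ be the part of $P$ where all the inequalities are strict. Thus $p\in P^\circ\subset p+V$.

\begin{prop}\label{prop:words}
Let $p$ be reduced and let $X\subset P^\circ$ be nonempty and compact. There are a finite set $W$ of nonempty words and a number $\rho>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In every two-sided concatenation of words from $W$, each symbol occurs infinitely often in both directions, and all gaps are legal. A dyadic symbol with $T_i\le H$ occupies exactly one $T_i$-class. A dyadic symbol with $T_i=2H$ occurs once in each interval $I+2Hj$, $j\in\Z$, and nowhere else, where $I$ consists of $H$ consecutive integers.
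\item Each position in a word of $W$ that carries a symbol with $T_i>2H$ has a \emph{protector}, which is a flexible symbol $g$ with $T_g\le2H$. If any set of such positions in a concatenation is handed to the respective protectors, the protectors' gaps remain legal.
\item We have $f(w)\in p+V$ for all $w\in W$, and
\[
\min_{w\in W}\ y\cdot\bigl(f(w)-x\bigr)\le-\rho\|y\|\qquad\text{for all }y\in V,\ x\in X .
\]
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Steering the Frequencies}

Part (c) keeps the accumulated error bounded, even if the target frequency changes unpredictably within $X$.

\begin{lem}\label{lem:steer}
Let $y_0=0$ and $y_{n+1}=y_n+|w_n|\bigl(f(w_n)-x_n\bigr)$. Here $w_n$ minimizes $y_n\cdot f(w)$ over $W$, and $x_n\in X$ is arbitrary and may depend on $w_n$. Then $(y_n)$ is bounded.
\end{lem}
\begin{proof}
All increments lie in $V$ and have norm at most some constant $C$. The word $w_n$ attains the minimum in (c) for $y=y_n$ and every $x$. Hence
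\[
\|y_{n+1}\|^2\le\|y_n\|^2-2\rho\|y_n\|+C^2 .
\]
The norm cannot increase when it is at least $C^2/(2\rho)$, so it never exceeds $C^2/(2\rho)+C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $X=\{p\}$ and form the sequence $w_0w_1\cdots$. Its gaps are legal by (a). The vector $y_n$ is the discrepancy accumulated over the first $n$ words. It is bounded, and so are the word lengths, so every symbol has bounded discrepancy.

If $p$ is rational, the $y_n$ lie in a bounded part of a lattice. Hence $y_m=y_n$ for some $m<n$. The word $w_m\cdots w_{n-1}$ has frequency vector exactly $p$, and we repeat it forever.
\end{proof}

\section{Infinite Alphabets and Ergodicity}

\begin{thm}\label{thm:countable}
For every probability vector $p$ on a finite or countable alphabet, there is a $2$-quasi-regular sequence with uniform frequencies $p$.
\end{thm}

We schedule finitely many symbols together with a placeholder $\kappa$. A few occurrences of $\kappa$ go to the remaining symbols, and the rest go to protectors. This disturbs the protectors' frequencies. However, the protectors belong to a finite set that is fixed \emph{before} the alphabet is truncated, so we can make the disturbance small enough for Lemma~\ref{lem:steer} to absorb.

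\begin{proof}
By Theorem~\ref{thm:finite}, we may assume that $\Sigma$ is infinite. Suppose first that all symbols are dyadic. List them by decreasing frequency, and give each symbol $i$ the $T_i$-class of the least nonnegative integer not yet used. These classes are disjoint and cover all times, as required. From now on, assume that symbol $1$ is flexible.

\medskip\noindent\textbf{Step 1: Truncation.}
Define the sizes $u_i$ as in Section~\ref{sec:stock}. Since $\sum_iu_i>1$, some finite set $\Sigma_0\ni1$ has total size at least $1$. Let $1/H_0$ be the smallest size in $\Sigma_0$. Let $\Gamma$ be the set of flexible symbols with $T_g\le2H_0$. It is finite and contains $1$. Choose a power of two $L>2H_0$ such that
\begin{equation}\label{eq:room}
\frac1{T_g}+\frac2L<p_g<\frac2{T_g}-\frac2L\qquad\text{for all }g\in\Gamma .
\end{equation}
Next choose a finite \emph{head} containing $\Sigma_0\cup\Gamma$ whose complement, the \emph{tail}, has mass $\varepsilon\le1/(8L)$.

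Define a probability vector $p'$ on the head and a new symbol $\kappa$ by
\[
p'_\kappa=\frac3{2L},\qquad p'_1=p_1+\varepsilon-\frac3{2L},\qquad p'_i=p_i\ \text{ otherwise}.
\]
Then $\kappa$ is flexible with $T_\kappa=L$. By \eqref{eq:room}, symbol $1$ is still flexible with the same $T_1$. Merge dyadic head symbols until $p'$ is reduced; the mergers are undone at the end.

The symbols of size at least $1/H_0$ still have total size at least $1$. So the number $H$ associated with $p'$ satisfies $H\le H_0$. Consequently $T_\kappa>2H$, and every protector belongs to $\Gamma$.

Let $X$ consist of the vectors $p'-v$, where $v$ is supported on $\Gamma$ and
\[
v_g\ge0\ \ (g\ne1),\qquad \sum_{g\ne1}v_g\le\frac2L,\qquad v_1=-\sum_{g\ne1}v_g .
\]
For each $g\in\Gamma$, the $g$-coordinate of such a vector is within $2/L$ of $p_g$. By \eqref{eq:room}, $X$ is a compact subset of the set $P^\circ$ associated with $p'$. Let $W$ be given by Proposition~\ref{prop:words}.

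\medskip\noindent\textbf{Step 2: Scheduling the tail.}
Divide time into \emph{frames} $[kL,(k+1)L)$, $k\ge0$. For each tail symbol $i$, let $r_i$ be the power of two with $4Lp_i\le1/r_i<8Lp_i$. Then $r_i\ge2$ and $\sum_i1/r_i\le1$.

List the tail by increasing $r_i$, and lay out consecutive half-open intervals $J_i\subset[0,1)$ of lengths $1/r_i$, starting from $0$. The endpoints of $J_i$ are multiples of $1/r_i$. Let $\varphi(\sum_ja_j2^j)=\sum_ja_j2^{-j-1}$, where $a_j\in\{0,1\}$, be van der Corput's digit reversal. Then the sets $R_i=\varphi^{-1}(J_i)$ are disjoint $r_i$-classes of frame indices.

Put $\theta_i=1/(Lp_ir_i)\ge4$ and $m_i=\lfloor\theta_i\rfloor$. Number the elements of $R_i$ in increasing order from $0$, and allot to $i$ the frames numbered $\lfloor n\theta_i\rfloor$, $n\ge0$. Symbol $i$ will occur exactly once in each frame allotted to it. Wherever it is placed within those frames, it has frequency $p_i$ and bounded discrepancy, and its gaps lie in
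\begin{equation}\label{eq:tail}
\bigl[(m_ir_i-1)L,\ ((m_i+1)r_i+1)L\bigr].
\end{equation}
Since $m_i\ge4$ and $r_i\ge2$, the ratio of these endpoints is at most $11/7$.

The tail as a whole has uniform frequency $\varepsilon$. To see this, fix a power of two $r$. All but finitely many $J_i$ lie in one interval of length $1/r$, so the corresponding $R_i$ lie in the union of two $r$-classes. These symbols together occupy at most $2|J|/(rL)+O(1)$ times in any interval $J$. The finitely many other tail symbols have bounded discrepancy. Letting $r\to\infty$ proves the assertion.

\medskip\noindent\textbf{Step 3: Scheduling the head.}
We concatenate words from $W$. The gaps of $\kappa$ are at most $L$, so every frame contains an occurrence of $\kappa$. In a frame allotted to a tail symbol, replace the first $\kappa$ by that symbol. Replace every other $\kappa$ by its protector. By parts (a) and (b) of Proposition~\ref{prop:words}, all head symbols have legal gaps.

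It remains to choose the words. After $n$ words, of total length $t$, define $y_n$ as follows. For a head symbol $i\ne1$, its coordinate is the number of occurrences after replacement, minus $p'_it$. The coordinate of $\kappa$ is the number of occurrences before replacement, minus $p'_\kappa t$. The coordinate of $1$ makes the sum zero. Choose $w_n$ to minimize $y_n\cdot f(w)$.

For $g\ne1$, let $v_g$ be the fraction of the positions of $w_n$ that are handed to the protector $g$, and put $v_1=-\sum_{g\ne1}v_g$. Then
\[
y_{n+1}=y_n+|w_n|\bigl(f(w_n)-(p'-v)\bigr).
\]
The periodic repetition of $w_n$ has legal gaps, so $\sum_{g\ne1}v_g\le f_\kappa(w_n)\le2/L$. Thus $p'-v\in X$, and Lemma~\ref{lem:steer} shows that $(y_n)$ is bounded.

Every head symbol other than $1$ therefore has bounded discrepancy. Symbol $1$ occupies the times left by these finitely many symbols and by the tail. By Step 2, it has uniform frequency $p_1$.
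\end{proof}

\begin{cor}\label{cor:ergodic}
For every probability vector $p$ on a finite or countable alphabet, there is a stationary ergodic process $(S_t)_{t\in\Z}$ and there are constants $b_i$ such that $\Pr[S_0=i]=p_i$ and, almost surely, all gaps of each $i$ lie in $[b_i,2b_i]$.
\end{cor}
\begin{proof}
Let $s$ be given by Theorem~\ref{thm:countable}. Let $\overline\Sigma=\Sigma\cup\{\infty\}$ be the one-point compactification, and put $s_t=\infty$ for $t<0$. The limit points of the forward shifts of $s$ form a nonempty compact shift-invariant set $\Omega\subset\overline\Sigma^{\Z}$. Such a set carries an ergodic invariant probability measure.

For $i\in\Sigma$, the event $\{S_t=i\}$ is both open and closed. So every point of $\Omega$ inherits the gap bounds and the uniform frequencies of $s$. Taking expectations gives $\Pr[S_0=i]=p_i$. These probabilities sum to $1$, so $\infty$ almost surely never occurs.
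\end{proof}

\section{Discussion}

We give two consequences, one for the security game and one for teams of inspectors.

\subsection{Optimal Strategies in the Security Game}

In the game of \citet{KST}, there are finitely many targets with values $\alpha_i\le1/2$ summing to $1$. The defender needs one unit of time to travel between targets and commits to a random schedule. The attacker picks a target $i$ and a time interval of length $\tau$. He gains $\alpha_i\tau$ if the defender does not visit $i$ in that interval, and nothing otherwise.

They prove that any stationary $2$-quasi-regular random sequence with marginal distribution $\alpha$, played with an independent uniform offset in $[0,1]$, is optimal for the defender. By Corollary~\ref{cor:ergodic}, she therefore always has an ergodic optimal strategy. By Theorem~\ref{thm:finite}, for rational values she can play optimally by following a single cyclic route from a uniformly random phase.

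Ergodicity also protects her against leaks of long-run statistics. Suppose the attacker learns that the realized visit rate to $i$ is $x_i$. An attack of length $\tau$ then earns at least $\alpha_i\tau(1-x_i\tau)$, and the best $\tau$ earns at least $\alpha_i/(4x_i)$. If $x_i<\alpha_i$, this exceeds the value of the game, which is $1/4$. Under an ergodic strategy every shift-invariant statistic is almost surely constant, so learning it gives him nothing.

\subsection{Several Inspectors}

\begin{prop}\label{prop:several}
Let $\Sigma$ be finite or countable, let $0<p_i\le1$, and suppose that $\sum_ip_i=m$ is an integer. There is a sequence of $m$-element subsets of $\Sigma$ in which each $i$ has uniform frequency $p_i$ and its longest gap is at most twice its shortest.
\end{prop}
\begin{proof}
Take a power of two $n\ge m$. Apply the construction of Theorem~\ref{thm:finite} or~\ref{thm:countable} to the frequencies $p_i/n$, together with $n-m$ dummy symbols of frequency $1/n$. We cut the resulting sequence into blocks of $n$ consecutive times and treat each block as one day. If all symbols are dyadic, each is periodic with period divisible by $n$, and we are done.

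Otherwise, every flexible symbol has size at most $1/n$, so $H\ge n$. In the infinite case $L>2n$, so all symbols with $T_i\le2n$ lie in the head. By Proposition~\ref{prop:words}(a), symbols with $T_i=n$, including the dummies, occur exactly once per block. A dyadic symbol with $T_i=2n$ is exactly periodic, unless $H=n$ and it occurs once in each interval $I+2nj$. In that case we align the blocks with $I$. Either way, it occurs in every second block.

For every other symbol, the legal range or the range \eqref{eq:tail} has the form $[an,bn]$ with integers $1\le a\le b\le2a$. Its gaps, measured in blocks, lie in $[a,b]$. Thus each block contains $m$ distinct symbols of $\Sigma$, and the gap and frequency conditions hold.
\end{proof}

\section{Conclusion}

The gap ratio $2$ is unavoidable in general, and it is enough for every frequency vector on a countable alphabet, even when the schedule must be ergodic. On a finite alphabet it is also enough for bounded discrepancy and, with rational frequencies, for periodicity.

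Two quantitative questions remain. We have not bounded the length of the period or the cost of computing the schedule. Also, on an infinite alphabet our construction gives bounded discrepancy to all symbols but one, and we do not know whether that exception can be removed.

\appendix

\section{Proof of Proposition~\ref{prop:words}}\label{app}

Fix a reduced vector $p$ and put $M=\max_iT_i$. The proof has four parts.
\begin{enumerate}
\item \textbf{Configurations.} We define a finite family of periodic partial schedules whose completions realize every vertex of $P$.
\item \textbf{Moves.} We give three ways to pass from one configuration to another while keeping all gaps legal.
\item \textbf{Reachability.} We show that, up to a harmless equivalence, the moves lead from any configuration to any other.
\item \textbf{Verification.} We show that closed walks among the configurations correct errors in every direction of $V$.
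\end{enumerate}

\subsection{Configurations}

Call $i$ \emph{fixed} if $T_i\le H$, and \emph{mobile} otherwise. A \emph{guard} is a flexible symbol with $T_i=2H$. If there is a dyadic symbol with $T_i=2H$, denote it by $z^*$. Statements about $z^*$ are void if it does not exist.

The leading segment consists of all fixed symbols and some number $k\ge1$ of guards. Indeed, the fixed symbols precede the guards in the ordering. Any other member of the segment would be dyadic with size below $1/H$. The total size of such members is a multiple of $1/H$, because the segment sums to $1$. It is also less than $1/H$, because their sizes are distinct powers of two. So there are none.

By greedy packing, partition $\Z$ into classes $U_i$ of density $u_i$, one for each member of the leading segment. Give each fixed symbol a $T_i$-class $C_i$, called its \emph{core}. For a dyadic symbol, take $C_i=U_i$. For a flexible symbol, take one half of $U_i$.

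Let $G$ be the complement of the fixed cores. It is a union of $H$-classes, which we call \emph{rows}. The $k$ rows $U_i$ that come from guards are \emph{exposed}. Every other row lies in the sibling of the core of a fixed flexible symbol, which is said to \emph{cover} it.

We need a simple observation. Let $R\subset\Z$ be nonempty and $h$-periodic. The differences between consecutive points of $R$ sum to $h$ over a period, so at most one per period exceeds $h/2$. Starting at the right end of a largest difference, we obtain an interval of $h$ consecutive integers in which consecutive points of $R$ differ by at most $h/2$. Call such an interval \emph{good} for $R$. Its translates by multiples of $h$ are also good. Fix a good interval $I$ for $G$, with $h=H$.

A \emph{configuration} assigns pairwise disjoint $T_i$-classes $C_i\subset G$, again called cores, to the mobile symbols, subject to two conditions:
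\begin{enumerate}[label=(C\arabic*)]
\item Every exposed row contains the core of a guard. If there are exactly $k$ guards in the alphabet, then $C_i\subset U_i$ for each guard $i$.
\item $C_{z^*}\subset I+2H\Z$.
\end{enumerate}
A \emph{hole} is a time that belongs to no core. Holes exist, since $\sum_i1/T_i<1$.

A \emph{filling} assigns each hole, $M$-periodically, to a flexible symbol $i$ such that the hole lies in the parent of $C_i$. Together with the cores, a filling defines an $M$-periodic sequence. Two configurations are \emph{equivalent} if they have the same holes and the core of each symbol has the same parent in both. Equivalent configurations have the same fillings, with the same frequency vectors.

\begin{lem}\label{lem:vertex}
Every vertex $x$ of $P$ is the frequency vector of a filled configuration.
\end{lem}
\begin{proof}
At most one flexible symbol $e$ satisfies $1/T_e<x_e<2/T_e$. All other coordinates of $x$ are powers of two. If there is no such $e$, put $Z=\emptyset$ and $x'=x$.

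Otherwise, let $Q=\max\{T_e,2H\}$. List the symbols $j\ne e$ with $x_j<1/Q$ by decreasing $x_j$. Remove the longest initial segment whose total is a multiple of $1/Q$, and let $Z$ be what remains. The partial sums cannot skip a multiple of $1/Q$, so $\sum_{j\in Z}x_j<1/Q$. The set $Z$ contains no fixed symbol, no guard, and not $z^*$. Put
\[
x'_e=x_e+\sum_{j\in Z}x_j,\qquad x'_j=x_j\quad(j\notin Z\cup\{e\}).
\]
Since the coordinates sum to $1$, $x'_e$ is the least multiple of $1/Q$ that is at least $x_e$. Hence $x'_e\le2/T_e$, with equality if $e$ is mobile.

We partition $\Z$ into sets $S_j$ of density $x'_j$, for $j\notin Z$. A fixed symbol receives its core. If it is flexible, it also receives the required number of $2H$-classes from the rows that it covers, taken row by row. Only $e$ can split a row. So what remains is a union of rows, including all exposed rows, and at most one further $2H$-class.

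Each mobile symbol $j\notin Z$ receives a single class of density $x'_j\le1/H$. First place $k$ guards with the largest values of $x'_j$, one in each exposed row, as (C1) requires. Suppose some unplaced symbol has $x'_j=1/H$. It is a guard, so the exposed rows are already full. The unused set then consists of whole rows and at most one further $2H$-class. Comparing densities shows that there are enough whole rows for all such symbols. The other symbols have $x'_j\le1/(2H)$, and greedy packing places them.

For each of these mobile symbols, let $C_j$ be $S_j$ or one half of $S_j$, according as $x'_j$ equals $1/T_j$ or $2/T_j$. If $e$ exists, then $S_e\setminus C_e$ contains a $Q$-class. Pack classes $S_j$ of density $x_j$, $j\in Z$, into it and remove them from $S_e$. Choose their cores in the same way.

Assigning $S_j\setminus C_j$ to $j$ now gives a filling with frequency vector $x$. If (C2) fails, translate everything in the row of $z^*$ by $H$. This restores (C2) and preserves the other properties.
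\end{proof}

\subsection{Moves}

For $Q\ge2H$, a \emph{$Q$-lane} is a $Q$-class that is disjoint from every core with $T_i\le Q$. A \emph{move} at time $t$ changes a configuration $A$ into a configuration $B$ by translating some cores, in one of the following three ways. It is allowed only if the result satisfies (C1) and (C2).

\paragraph{Backward jump.} Let $i$ be mobile and put $Q=T_i$. Let $t$ be a hole such that $t+Q\Z$ is a $Q$-lane and $t+\delta\in C_i$. Here $0<\delta\le Q/2$ if $i$ is flexible, and $0<\delta\le Q/4$ if $i$ is dyadic. Let $Q'\ge Q$ be the least power of two such that $t+Q'+2Q'\Z$ is not the core of a dyadic symbol. The lane is then the disjoint union of $t+Q'\Z$ and some dyadic cores. Translate $C_i$ by $-\delta$, those dyadic cores by $\delta$, and all cores inside $t+Q'\Z$ by $\delta-Q'$.

\paragraph{Forward jump.} Let $z$ be mobile and dyadic, and put $Q=T_z$. Let $t\in C_z$ and $0<\delta\le Q/2$. Suppose that $t+\delta+Q\Z$ is a $Q$-lane or that $\delta=Q/2$. Translate $C_z$ by $\delta$, and all cores contained in $t+\delta+Q\Z$ by $-\delta$.

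\paragraph{Rotation.} Let $t$ be a hole whose row does not contain $C_{z^*}$. Translate all cores in that row by $-H$.

\medskip
A jump exchanges the contents of two $Q$-classes in $G$, and a rotation acts within one row. So the cores remain disjoint and inside $G$. The \emph{splice} of a move is the partial schedule that follows the cores of $A$ before time $t$ and those of $B$ from time $t$ on.

\begin{lem}\label{lem:splice}
Every splice has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A symbol $i$ whose core is translated by $d$ has one gap $T_i+d$, and its other gaps equal $T_i$. All gaps are legal.
\item The symbol $z^*$ occurs once in each $I+2Hj$ and nowhere else.
\item Every time in $G$ not occupied by a guard is the midpoint of a gap of length $T_g$ of some flexible symbol $g$ with $T_g\le2H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We first check that no translation carries a point of a core across the cut between $t-1$ and $t$. A core translated by $\delta$ lies in $t+Q\Z$, so its last point before $t$ is at most $t-Q$. A core translated by $-\delta$ lies in $t+\delta+Q\Z$, so its first point from $t$ on is at least $t+\delta$. Since $t$ is a hole in the remaining cases, the corresponding first point is at least $t+Q'$ for a translation by $\delta-Q'$, and at least $t+H$ in a rotation. This gives the stated gaps.

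For legality, we need $-T_i/2\le d\le0$ for flexible symbols and $-T_i/4\le d\le T_i/2$ for dyadic symbols. The jumping symbol satisfies these bounds by definition. Consider the other symbols.
\begin{itemize}
\item In a backward jump, the dyadic cores translated by $\delta$ have $T_i\ge2Q$. The cores inside $t+Q'\Z$ have $T_i\ge2Q'$, since they avoid $t$. By the choice of $Q'$, the dyadic ones among them have $T_i\ge4Q'$.
\item In a forward jump, the cores translated by $-\delta$ have $T_i\ge Q$. The dyadic ones have $T_i\ge2Q$, since $p$ is reduced.
\item In a rotation, the translated cores have $T_i\ge2H$, and the dyadic ones have $T_i\ge4H$.
\end{itemize}
The required bounds follow in each case.

(ii) The core of $z^*$ moves only when $z^*$ jumps, and then by at most $H$. Points in different intervals $I+2Hj$ are more than $H$ apart. By (C2), each point of the core and its image lie in the same interval. They are on the same side of the cut, so the splice uses exactly one of them.

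(iii) In a covered row, take $g$ to be the covering symbol. In an exposed row containing a guard whose core does not move, take that guard.

Suppose, finally, that all guards of an exposed row move. A forward jump moves no guard, since (C2) excludes a jump of $z^*$ by $H$. A backward jump moves at most one guard, and by (C1) this guard must stay in its row, so $\delta=H$. A rotated row contains the hole $t$, so it has only one guard. In both cases, the guard occupies
\[
\dots,\ t-3H,\ t-H,\ t,\ t+2H,\ t+4H,\ \dots
\]
in the splice. Every other time in the row is the midpoint of one of its gaps of length $2H$.
\end{proof}

Property (iii) also holds for a configuration itself, by (C1). We call the symbol $g$ chosen in this way the \emph{protector} of the time in question.

Now form a finite directed graph whose vertices are the configurations and whose edges carry words. For each filling of $A$, add a loop at $A$, labeled by the filled sequence on $[0,M)$. For each move from $A$ to $B$ with $t\in[M,2M)$, add an edge from $A$ to $B$. Its label is the splice on $[0,3M)$, with every empty time given to its protector. The restriction on $t$ loses nothing, since configurations are $M$-periodic.

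\begin{lem}\label{lem:walk}
The sequence spelled by any two-sided walk satisfies parts \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:words}.
\end{lem}
\begin{proof}
Call the occurrences that come from cores the \emph{skeleton}. Consecutive splice times are more than $2M$ apart, and between them the skeleton follows a single configuration. So each gap of the skeleton is a gap of a configuration or of a splice, and is legal.

The skeleton agrees with the configuration or splice of an edge for at least $M$ times on each side of that edge's label. Hence every occurrence outside the skeleton belongs to a flexible symbol $i$ and is the midpoint of one of its skeleton gaps of length $T_i$. The same holds for every position handed to a protector. A gap has only one midpoint, and using it creates two legal gaps of length $T_i/2$.

Dyadic symbols occur only in the skeleton. The fixed ones never move, and Lemma~\ref{lem:splice}(ii) applies to $z^*$.
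\end{proof}

\subsection{Reachability}

\begin{lem}\label{lem:reach}
For any configurations $A$ and $B$, some sequence of moves leads from $A$ to a configuration equivalent to $B$.
\end{lem}
\begin{proof}
We prove the following statement by downward induction on $Q=2M,M,\dots,2H$.
\begin{quote}
If $A$ and $B$ agree on all symbols with $T_i<Q$, then a configuration equivalent to $B$ can be reached from $A$ without moving those symbols.
\end{quote}
The case $Q=2M$ is trivial, and the case $Q=2H$ is the lemma. Assume the statement for $2Q$.

Let $R$ be the complement of the cores with $T_i<Q$. It is a union of $(Q/2)$-classes, which we call \emph{pairs}. Each pair consists of two $Q$-classes, called \emph{positions}. The symbols with $T_i=Q$ are \emph{tokens}. At most one token is dyadic; call it $z$. A position not held by a token is a lane. There is at least one lane, since holes exist.

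We can bring a hole into any chosen lane without moving a token. To do so, consider the configuration obtained by exchanging the contents of that lane with those of a lane containing a hole. By the induction hypothesis, we can reach an equivalent configuration, which has the same holes.

We may therefore ignore the contents of the lanes. Subject to (C1) and (C2), a flexible token at position $C$ can jump to any lane $C-\delta$ with $0<\delta\le Q/2$. We say that these positions are \emph{within reach} of $C$. The token $z$ can jump to any lane $C\pm\delta$ with $0<\delta\le Q/4$. No other token moves in these jumps.

In particular, a flexible token alone in its pair can \emph{switch} to the other position of the pair. Moreover, given a position and a different pair, exactly one position of the pair is within its reach, and it is within reach of exactly one position of the pair.

\medskip\noindent\textbf{Step 1: Moving a flexible token.}
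Let $a$ be a flexible token. If $Q=2H$, assume that $a$ is not the only guard in an exposed row. Let $Y$ be another pair, containing a lane $D$. We can transfer $a$ to $Y$ so that all other tokens end in their original pairs and $z$ does not move.
\begin{itemize}
\item If $a$ is alone in its pair, it switches if necessary and jumps to $D$.
\item If $a$ shares its pair with $z$, then $Y$ holds at most one token, which is flexible. Switch that token if necessary to vacate the position of $Y$ within reach of $a$. Then $a$ jumps there.
\item Suppose $a$ shares its pair with a flexible token $b$. If $D$ is within reach of $a$, then $a$ jumps. Otherwise $b$ is at $D+\delta$ and $a$ is at $D+\delta-Q/2$, with $0<\delta<Q/2$. Then $b$ jumps to $D$, $a$ switches, $b$ jumps to $D+\delta-Q/2$, and $a$ jumps to $D$.
\end{itemize}
Conditions (C1) and (C2) hold throughout.

\medskip\noindent\textbf{Step 2: Moving the dyadic token.}
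Choose a good interval for $R$, with $h=Q/2$, that meets $C_z$. If $Q=2H$, take $I$. This interval contains one point of each pair, and so orders the pairs linearly. Neighboring points are at most $Q/4$ apart.

Suppose that a pair neighboring that of $z$ contains a lane. After switching its token if necessary, its position that meets the interval is a lane, and $z$ can jump there. The core of $z$ still meets the interval, so (C2) is preserved.

\medskip\noindent\textbf{Step 3: Bringing every token to its pair in $B$.}
If $Q=2H$, declare one guard in each exposed row to be \emph{on duty}. All other tokens are \emph{off duty}, as are all tokens when $Q>2H$. A pair with a guard on duty has one \emph{seat}, and every other pair has two. The off-duty tokens occupy seats, and at least one seat is vacant.

By Step 1, an off-duty flexible token can be moved to any vacant seat. Hence these tokens can be arranged arbitrarily among the seats not held by $z$. In particular, we can make a vacancy in any pair other than that of $z$. By Step 2, $z$ can then travel to any pair. Moving $z$ first and the others afterwards, we can reach any allocation of the off-duty tokens to seats.

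It remains to put the right guards on duty when $Q=2H$. In each exposed row, select one guard that lies there in $B$. If there are exactly $k$ guards, the selected guards are already on duty in their rows, by (C1). Otherwise some guard is off duty. Any off-duty guard can be seated in any exposed row and take over the duty there. Treat the exposed rows one at a time. If the guard selected for the current row is on duty elsewhere, first relieve it; then bring it to the current row and put it on duty. This does not change the duties in rows already treated. Finally, seat the off-duty tokens in their pairs in $B$.

\medskip\noindent\textbf{Step 4: Completing the induction.}
Switch each lone flexible token, if necessary, to its position in $B$. If $z$ is alone in its pair and $Q>2H$, do the same by a forward jump with $\delta=Q/2$. If $Q=2H$, then $z$ is already in the right position by (C2).

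The tokens now hold the same set of positions as in $B$, and they differ from $B$ only by exchanges within full pairs. Making these exchanges in $B$ gives an equivalent configuration $B'$ that agrees with the current one on all symbols with $T_i\le Q$. Apply the induction hypothesis with target $B'$.
\end{proof}

\subsection{Verification}

Choose a strongly connected component $\mathcal C$ of the graph that has no outgoing edge. By Lemma~\ref{lem:reach}, it contains a configuration from every equivalence class. Fix $A_0\in\mathcal C$.

For a nonempty closed walk $\gamma$, let $f(\gamma)$ be the frequency vector of its label. Applying Lemma~\ref{lem:walk} to the periodic repetition of $\gamma$ shows that $f(\gamma)\in p+V$. Let $F$ be the convex hull of the vectors $f(\gamma)$, over closed walks based at $A_0$.

\begin{lem}\label{lem:interior}
Every $x\in P^\circ$ is an interior point of $F$ relative to $p+V$.
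\end{lem}
\begin{proof}
Suppose not. By separation, there is a vector $c$, not orthogonal to $V$, such that
\begin{equation}\label{eq:sep}
c\cdot\bigl(f(\gamma)-x\bigr)\ge0
\end{equation}
for every closed walk based at $A_0$. The same inequality holds for every closed walk $\gamma$ in $\mathcal C$: travel from $A_0$ to $\gamma$, go around it $n$ times, return, and let $n\to\infty$.

\medskip\noindent\textbf{Step 1: Flexible symbols.}
By Lemma~\ref{lem:vertex}, every vertex of $P$ is the frequency vector of a loop in $\mathcal C$. So $x$ minimizes $c$ over $P$. Since $x\in P^\circ$, all flexible coordinates of $c$ are equal. Subtracting a constant from every coordinate, we may assume that they are zero.

Let $\Delta$ be the set of dyadic symbols with $T_z\ge4H$. Then \eqref{eq:sep} becomes
\begin{equation}\label{eq:dyadic}
\sum_{z\in\Delta}c_z\bigl(f_z(\gamma)-p_z\bigr)\ge0 .
\end{equation}

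\medskip\noindent\textbf{Step 2: Slowing a dyadic symbol.}
Fix $z\in\Delta$. Starting from $A_0$, let $z$ make $2M/T_z$ forward jumps with $\delta=T_z/2$. In total, $C_z$ is translated by $M$, and the other cores in its parent are translated by $-M$. So the walk is closed.

When this walk is repeated, all gaps of $z$ are at least $T_z$ and some are larger. Hence $f_z<p_z$. Any other dyadic symbol $z'$ that moves has $T_{z'}>T_z$. Its gaps are at most $T_{z'}$, so $f_{z'}\ge p_{z'}$. By induction over $\Delta$ in decreasing order of $T_z$, inequality \eqref{eq:dyadic} gives $c_z\le0$ for every $z\in\Delta$.

\medskip\noindent\textbf{Step 3: Speeding up a dyadic symbol.}
Fix $z\in\Delta$. We claim that, in some configuration, the row of $z$ contains a hole and does not contain $C_{z^*}$.

Start with any configuration. If the sibling of $C_z$ has no hole, exchange its contents with those of a $T_z$-class containing a hole. This affects only cores with $T_i\ge4H$. Now the $2H$-class $D$ containing $C_z$ has a hole. If $D$ is the sibling of $C_{z^*}$, its row has no guard and is not exposed. In that case, pick a guard in an exposed row, and exchange the contents of $D$ with those of the sibling of that guard's core. Conditions (C1) and (C2) still hold, which proves the claim.

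The property in the claim is preserved by equivalence, so it holds at some vertex of $\mathcal C$. From there, rotate the row of $z$ a total of $M/H$ times. This is a closed walk that lengthens no gap and shortens some gaps of $z$. Hence $f_{z'}\ge p_{z'}$ for all $z'\in\Delta$, and $f_z>p_z$. Since all $c_{z'}\le0$, inequality \eqref{eq:dyadic} forces $c_z=0$.

Thus $c$ vanishes on the flexible symbols and on $\Delta$. It is therefore orthogonal to $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
By Lemma~\ref{lem:interior}, each $x\in X$ is interior, relative to $p+V$, to the convex hull of finitely many vectors $f(\gamma)$ with $\gamma$ based at $A_0$. By compactness, one finite family of such walks serves for all $x\in X$. Let $W$ be the set of their labels, with one walk fixed for each label.

Every concatenation of words from $W$ is spelled by a walk, so Lemma~\ref{lem:walk} gives (a) and (b). By compactness again, there is $\rho>0$ such that $x+v$ lies in the convex hull of $f(W)$ whenever $x\in X$, $v\in V$ and $\|v\|\le\rho$. For $y\ne0$, taking $v=-\rho y/\|y\|$ gives (c). For $y=0$, (c) is trivial.
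\end{proof}

\end{document}
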